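\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Structure of singular solutions]{The structure of singular solutions to semilinear elliptic problems with measurable nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions to $-\Delta u=f(u)$, singular on a set of zero capacity, in bounded Steiner symmetric domains. The function $f$ is Borel and locally bounded, it may change sign, and it satisfies a one-sided bound near zero. We prove that every solution is the sum of a symmetric decreasing function and of at most countably many radial bumps. We also show that, without the bound near zero, symmetry can fail even for a positive and locally Lipschitz $f$.
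\end{abstract}
\maketitle

\section{Introduction}
This paper describes the solutions to
\begin{equation}\label{P}
\begin{cases}
-\Delta u=f(x,u)&\text{in }\Omega\setminus\Gamma,\\
u>0&\text{in }\Omega\setminus\Gamma,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
when $f$ has neither regularity nor a sign. Here $\Omega\subset\R^n$, $n\ge2$, is a bounded connected open set which is \emph{Steiner symmetric}: each nonempty section $\{x_1:(x_1,x')\in\Omega\}$ is an interval centered at $0$. Nothing is required of $\partial\Omega$. The set $\Gamma\subset\Omega\cap\{x_1=0\}$ is compact and has zero capacity (logarithmic capacity if $n=2$). Solutions are weak solutions in $H^1_{loc}(\Omega\setminus\Gamma)\cap C(\overline\Omega\setminus\Gamma)$.

\begin{defn}[$H$]
A Borel function $f:(\Omega\setminus\Gamma)\times(0,\infty)\to\R$ satisfies $(H)$ if it is even in $x_1$, nondecreasing in $x_1$ for $x_1<0$, and if for every compact $K\subset\overline\Omega\setminus\Gamma$ and $M>1$ there is $C$ such that, for $x\in K\cap\Omega$,
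\begin{align}
|f(x,s)|&\le C\qquad\text{if }1/M\le s\le M,\notag\\
f(x,s)-f(x,t)&\le C\qquad\text{if }0<t\le s\le M.\label{H}
\end{align}
\end{defn}

\begin{rem}
For $f=f(s)$, condition $(H)$ says that $f$ is locally bounded in $(0,\infty)$ and that near $0$ it is the sum of a nonincreasing and a bounded function. Under $(H)$, solutions belong to $W^{2,p}_{loc}(\Omega\setminus\Gamma)$ for all $p<\infty$, hence to $C^1(\Omega\setminus\Gamma)$.
\end{rem}

Our main result is the following.

\begin{thm}\label{main}
Let $f=f(s)$ satisfy $(H)$ and let $u$ solve \eqref{P}. Then
\[
u=u_0+\sum_{j\in J}b_j\qquad\text{in }C^1_{loc}(\Omega\setminus\Gamma),
\]
where $J$ is at most countable, possibly empty, and:
\begin{itemize}
\item[(i)] $u_0$ is even in $x_1$ and nondecreasing in $x_1$ in $\Omega\cap\{x_1<0\}$;
\item[(ii)] $b_j\in C^1_c(\Omega)$ is radial and nonincreasing about a point $z_j\notin\{x_1=0\}$, and $\{\nabla b_j\ne0\}$ is an annulus $A_j=\{r_j<|x-z_j|<r_j'\}$, $r_j\ge0$;
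\item[(iii)] the $A_j$ are pairwise disjoint, and $u=t_j+b_j$ in $A_j\setminus\Gamma$ for some constant $t_j>0$.
\end{itemize}
\end{thm}

Bumps can occur only at special levels. With $0^{-1/2}=\infty$, set
\[
I_+(t)=\int_t^{2t}\Big(\int_t^sf^-\Big)^{-1/2}ds,\qquad
I_-(t)=\int_{t/2}^{t}\Big(\int_s^tf^+\Big)^{-1/2}ds .
\]

\begin{cor}\label{cor}
In Theorem \ref{main}, both $I_+(t_j)$ and $I_-(t_j)$ are finite for every $j\in J$. Hence, if $I_+(t)+I_-(t)=\infty$ for all $t>0$, then $u$ is even in $x_1$, and $\partial_1u>0$ at every noncritical point of $\Omega\cap\{x_1<0\}$.
\end{cor}

The divergence condition holds if $f\ge0$, or if $f$ is the sum of a locally Lipschitz and a nondecreasing function. For continuous $f$ it concerns only the zeros of $f$. When $f$ depends on $x$ we have the following result, in which $x_m=(2m-x_1,x')$.

\begin{thm}\label{main2}
Let $f$ satisfy $(H)$ and let $u$ solve \eqref{P}.
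\begin{itemize}
\item[(i)] For each component $U$ of $\{x\in\Omega\setminus\Gamma:\partial_1u>0\}$ there is $m$ such that $U\subset\{x_1<m\}$ and $u(x_m)=u(x)$ whenever $x\in U$, $x_m\notin\Gamma$.
\item[(ii)] If $f$ is locally Lipschitz in $s\in(0,\infty)$, locally uniformly in $x\in\Omega\setminus\Gamma$, then $u$ is even in $x_1$ and $\partial_1u>0$ in $\Omega\cap\{x_1<0\}$.
\end{itemize}
\end{thm}

The moving plane method of \cite{GNN,BN} was adapted to singular solutions in \cite{CLN,S} and to singular nonlinearities in \cite{CMS}; see \cite{DY} for recent results in $\R^n$. Our starting point is the theorem of Esposito, Farina and Sciunzi \cite[Theorem 1.3]{EFS}. It asserts the conclusion of Theorem \ref{main2}(ii) when $\Omega$ is smooth and convex, $\Gamma$ is a point if $n=2$, and $f$ is continuous and satisfies \eqref{H} with $C(s-t)$ in place of $C$. The strong maximum principle used there also needs a Lipschitz bound from below, as the example at the end of this section shows. Theorem \ref{main2}(ii) contains the statement so corrected, and Theorem \ref{main} describes what happens with no Lipschitz bound at all.

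For non-Lipschitz $f$ and $\Gamma=\emptyset$, Brock \cite{B} proved local symmetry of finite energy solutions, in the sense of Theorem \ref{main2}(i), by continuous Steiner symmetrization. In a ball, where all directions are available, he deduced a decomposition into annuli. Still in a ball, Brock and Tak\'a\v c \cite{BT} obtained symmetry from conditions at the zeros of $f$, and Zhan \cite{Z} treated Borel $f$ for solutions that are $C^1$ up to the boundary. The closest precursor of Theorem \ref{main} is the monotonicity ``up to radially symmetric cores'' of Dolbeault and Felmer \cite{DF}, which concerns regular solutions and continuous $f$ subject to further structural assumptions.

We borrow from \cite{DF} the idea of unique continuation away from critical points. We also use a variant of Brock's flow that leaves the high level sets at rest. Such a device was used by Xu and Yang \cite{XY} for an isolated singularity of the Lane--Emden equation.

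It is natural to ask whether \eqref{H}, the only restriction on an autonomous $f$ besides local boundedness, can be dropped. It cannot.

\begin{thm}\label{main3}
Let $n\ge3$ and $\alpha>3$. There are a bounded Steiner symmetric domain $\Omega$ and a locally Lipschitz $f:(0,\infty)\to(0,\infty)$, with $s^\alpha f(s)\to1$ as $s\to0$, such that \eqref{P} with $\Gamma=\emptyset$ has a solution $u\in C^2(\Omega)\cap C(\overline\Omega)$ which is not even in $x_1$.
\end{thm}

Thus the theorem of Berestycki and Nirenberg \cite{BN} fails for nonlinearities that are locally Lipschitz only in $(0,\infty)$. Our domain is not smooth. We do not decide whether such examples exist in smooth domains, for $n=2$, or for $\alpha\le3$.

Finally, an example of the type given in \cite{GNN} shows that bumps do occur. Let $k>2$ and $|z|\le2$, $z_1\ne0$. In the ball $B_4$, the function
\[
u=1-\Big(\frac{(|x|^2-9)^+}{7}\Big)^k+\big((1-|x-z|^2)^+\big)^k
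\]
solves \eqref{P} with $a=2k(n+2k-2)$, $b=4k(k-1)$ and
\[
f(s)=\begin{cases}\frac a7(1-s)^{1-1/k}+\frac{9b}{49}(1-s)^{1-2/k},&s\le1,\\[2pt]
a(s-1)^{1-1/k}-b(s-1)^{1-2/k},&s\ge1.\end{cases}
\]
Here $f$ is continuous and $f'$ is bounded from above, but $u$ is not even in $x_1$.

\section{Notations and preliminary results}
We write $R_\lambda x=x_\lambda$, $u_\lambda=u\circ R_\lambda$, $\Omega_\lambda=\Omega\cap\{x_1<\lambda\}$, and we extend $u$ by zero outside $\Omega$. Let $\mathcal G$ be the Green operator of $\Omega$ and $\zeta=\mathcal G1$. We use freely some standard potential theory \cite{AG,HKM}: closed sets of zero capacity do not disconnect domains and are negligible for bounded superharmonic functions, and bounded superharmonic functions are in $H^1_{loc}$.

A \emph{line} is always parallel to the $x_1$-axis, and it is \emph{good} if it misses $\Gamma$. The other lines correspond to a compact null set of $x'$. Recall that an absolutely continuous function of one variable maps any set on which its derivative vanishes a.e.\ onto a null set.

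Let $v$ be continuous near a segment $[a,b]\times\{x'\}$ and $C^1$ near its ends. The segment is a \emph{chord} of $v$ at level $t>0$ if
\[
v(a,x')=v(b,x')=t,\qquad v>t\text{ in between},\qquad \partial_1v(a,x')>0>\partial_1v(b,x').
\]
By the implicit function theorem, a chord belongs to a local family of chords $[m-\rho,m+\rho]$, where $m,\rho$ are $C^1$ functions of $(x',t)$ and $\rho_t<0$. We call $m$ the \emph{midpoint}. We say that $v\ge0$ is \emph{admissible} if
\[
E(x',t)=\{x_1:v(x_1,x')\ge t\}
\]
is a finite union of chords for all $(x',t)$ in an open subset of $\R^{n-1}\times(0,\infty)$ of full measure. The solution $u$, its truncations, and nonnegative $C^1_c$ functions are admissible.

In the next two lemmas $f$ satisfies $(H)$ and $u$ solves \eqref{P}.

\begin{lem}\label{trunc}
For every $M>0$, $f(x,u)$ is essentially bounded from below on $\{u\le M\}$. Moreover $\min(u,M)\in H^1_{loc}(\Omega)$, $f(x,u)\one_{\{u<M\}}\in L^1_{loc}(\Omega)$, and
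\[
-\Delta\min(u,M)\ge f(x,u)\one_{\{u<M\}}\quad\text{in }\Omega .
\]
\end{lem}
\begin{proof}
Away from $\Gamma$ the lower bound follows from \eqref{H} with $s=M$. Near $\Gamma$ it then follows from the monotonicity in $x_1$. Kato's inequality gives the differential inequality in $\Omega\setminus\Gamma$. So $\min(u,M)-C|x|^2$ is bounded and superharmonic there, and it extends superharmonically to $\Omega$. The remaining claims follow.
\end{proof}

\begin{lem}\label{bdry}
Let $\lambda<0$. Then $\partial_1u\in L^1(\Omega_\lambda)$, and there is $C$ such that
\begin{equation}\label{tors}
u(y_1,x')-u(x)\le C\zeta(x)\quad\text{if }x\in\Omega\setminus\Gamma,\ y_1<x_1,\ y_1+x_1\le2\lambda .
\end{equation}
\end{lem}
\begin{proof}
Let $\mu\le\lambda$. By $(H)$ and Kato's inequality, $w=(u-u_\mu)^+$ satisfies $-\Delta w\le C$ in $\Omega_\mu\setminus R_\mu\Gamma$, with $C$ independent of $\mu$. It is bounded and vanishes on $\partial\Omega_\mu\setminus R_\mu\Gamma$. Since $R_\mu\Omega_\mu\subset\Omega$, the maximum principle gives $w\le C\zeta\circ R_\mu$. This is \eqref{tors}.

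Similarly, for $h>0$, $w_h=(u(\cdot-he_1)-u)^+$ satisfies $-\Delta w_h\le C$ in the half-space $\{x_1<\lambda/2\}$. Hence the bounded continuous function $W=\sup_hw_h$ satisfies the same inequality, and is in $H^1_{loc}$ of this half-space. Since $u+W$ is bounded and nondecreasing in $x_1$, we get $\partial_1u\in L^1(\Omega_\lambda)$.
\end{proof}

We now define the flow. Fix $\lambda\in\R$, and let $E$ be a finite union of compact intervals in a fixed interval $[-R,R]$. Each component moves rigidly to the right with speed $(\lambda-m)^+\le c_0:=|\lambda|+R$, where $m$ is its current midpoint. Components that touch are merged. Let $S_\tau E$ be the set at time $\tau$, and let $N(E)$ be the number of components of $E$ with left end smaller than $\lambda$. Write $E_r=E+[-r,r]$ for $r\ge0$.

\begin{lem}\label{flow}
\begin{itemize}
\item[(a)] $|S_\tau E|=|E|$, $E\setminus S_\tau E\subset(-\infty,\lambda)$ and $|S_\tau E\triangle E|\le2c_0\tau N(E)$.
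\item[(b)] If $E_r\subset F$, then $(S_\tau E)_r\subset S_\tau F$. In general, $|(S_\tau E)_r\setminus S_\tau F|\le|E_r\setminus F|$.
\item[(c)] If $x\in S_\tau E\setminus E$, then $y=\min E$ satisfies $y<x$ and $x+y\le2\lambda$.
\item[(d)] Let $\lambda\le0$ and $E\subset[-a,a]$. Then $S_\tau E\subset[-a,a]$, and $\int_{S_\tau E}g\ge\int_Eg$ for every bounded even $g$ which is nondecreasing on $[-a,0]$.
\end{itemize}
\end{lem}
\begin{proof}
At most $N(E)$ components move at any time. Their midpoints are smaller than $\lambda$, they lose points at the left end, and they gain points at the right end. This gives (a), (c) and (d).

For intervals with midpoints $m,m'$ and half-lengths $\rho,\rho'$, the inclusion $I_r\subset I'$ means $|m-m'|\le\rho'-\rho-r$. The motion does not increase $|m-m'|$, and merging does not change the sets. This proves the first part of (b). Consequently $S_\tau(E_r\cup F)$ contains both $(S_\tau E)_r$ and $S_\tau F$. Comparing measures, as in \cite{CT}, gives the second part.
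\end{proof}

For admissible $v$ put $v^\tau(x)=\int_0^\infty\one_{S_\tau E(x',t)}(x_1)\,dt$. By (b), the sets $S_\tau E(x',t)$ are nested, so they are the level sets of $v^\tau$ up to null sets. The next lemma is the analogue of Brock's criterion \cite[Theorem 6.2]{B}.

\begin{lem}\label{energy}
Let $v\in H^1(\R^n)$ be admissible, with support in $B_R$. Then $v^\tau\in H^1(\R^n)$. If $v$ has a chord at which $m<\lambda$ and $\nabla_{x',t}\,m\ne0$, then
\[
\int|\nabla v^\tau|^2\le\int|\nabla v|^2-c\tau\qquad\text{for }0<\tau<\tau_0 .
\]
The constants $c,\tau_0>0$ depend only on $\lambda$, $R$ and on $\nabla v$ near the chord.
\end{lem}
\begin{proof}
Let $e$ range over $\pm e_2,\dots,\pm e_n$ and set
\begin{align*}
D_h&=\int\Big(\max_{|r|\le h}v(x+re_1)-v(x)\Big)^2dx+\sum_e\int\big((v(x+he)-v(x))^+\big)^2dx\\
&=2\int dx'\iint_{0<s<t}\Big(|E(x',t)_h\setminus E(x',s)|+\sum_e|E(x'+he,t)\setminus E(x',s)|\Big)ds\,dt .
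\end{align*}
Then $h^{-2}D_h\to\int|\nabla v|^2$ as $h\to0$; for the first term, dominate by the one-dimensional maximal function of $\partial_1v$. Let $D_h^\tau$ be the second expression with $S_\tau E$ in place of $E$. By Lemma \ref{flow}(b), each integrand decreases. Since $D_h^\tau$ controls the difference quotients of $v^\tau$, we get $v^\tau\in H^1$ and $\liminf h^{-2}D^\tau_h\ge\int|\nabla v^\tau|^2$.

For $(x',t)$ in a small neighborhood $Q$ of the parameters of the given chord, the chords of its family stay at a fixed distance from the other components. For $\tau<\tau_0$ they therefore evolve separately, and their midpoints become $\lambda-e^{-\tau}(\lambda-m)$. We apply Lemma \ref{flow}(b) to the other components and compute the contribution of the family exactly.

For overlapping intervals, $|I\setminus I'|=g(\rho-\rho',m-m')$, where $g(a,b)=(a+b)^++(a-b)^+$. Substituting $s=t-\sigma h$ and using Fatou's lemma, we find
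\[
\int|\nabla v|^2-\int|\nabla v^\tau|^2\ge2\int_Q\int_0^\infty\big[g(a,b)-g(a,e^{-\tau}b)\big]\,d\sigma\,dx'dt
\]
for each of the choices
\[
(a,b)=(1+\sigma\rho_t,\ \sigma m_t),\qquad(a,b)=(\partial_e\rho+\sigma\rho_t,\ \partial_em+\sigma m_t).
\]
The integrand is nonnegative, and it equals $(1-e^{-\tau})|b|$ where $|a|<e^{-\tau}|b|$. So it suffices to find $\sigma\ge0$ with $a=0\ne b$ at the given chord. If $m_t\ne0$, use the first choice and $\sigma=-1/\rho_t$. If $m_t=0$, take $e$ with $\partial_em\ne0$ and $\partial_e\rho\ge0$, and $\sigma=-\partial_e\rho/\rho_t$.
\end{proof}

Away from critical points, the regularity of an autonomous $f$ is irrelevant.

\begin{lem}\label{hodo}
Let $f$ be bounded and Borel, and let $v,\tilde v\in W^{2,p}$ near $x_0$, $p>n$. Assume $-\Delta v=f(v)$ and $\nabla v(x_0)\ne0$.
\begin{itemize}
\item[(a)] If $-\Delta\tilde v=f(\tilde v)$ and $x_0$ is a limit of interior points of $\{v=\tilde v\}$, then $v=\tilde v$ near $x_0$.
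\item[(b)] If $-\Delta\tilde v>f(\tilde v)$ a.e., then $\tilde v$ cannot touch $v$ from above at $x_0$.
\item[(c)] If $\partial_1v\ge0$ and $\partial_1v(x_0)=0$, then $\partial_1v=0$ near $x_0$.
\end{itemize}
\end{lem}
\begin{proof}
We may assume $\partial_kv(x_0)>0$ for some $k$. Let $\xi$ denote the other coordinates, and write $\{v=t\}$ as $x_k=y(\xi,t)$. Then $y\in W^{2,p}$, and the chain rule gives
\[
\operatorname{div}DL(\nabla y)=-\Delta v=f(t),\qquad L(\nabla y)=\frac{1+|\nabla_\xi y|^2}{2y_t}.
\]
The matrix $D^2L$ is positive definite for $y_t>0$. Each $\partial_{\xi_i}y$ solves $\operatorname{div}(D^2L(\nabla y)\nabla\,\cdot)=0$, so the strong maximum principle gives (c). The coefficients are H\"older continuous, hence $\nabla_\xi y\in C^1$. The equation now bounds $y_{tt}$, so $y\in C^{1,1}$.

In (a) and (b), $\tilde v$ has a corresponding function $\tilde y$. Let $\mathcal A$ be the mean of $D^2L$ on the segment $[\nabla\tilde y,\nabla y]$. In (a), $\operatorname{div}(\mathcal A\nabla(y-\tilde y))=0$ with $\mathcal A$ symmetric, elliptic and Lipschitz. A solution of such an equation in a ball which vanishes on an open subset vanishes identically \cite{GL}. In (b), $y-\tilde y$ would be a nonnegative strict supersolution with an interior zero, which is impossible.
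\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}
We begin with local symmetry. Here $f$ may depend on $x$.

\begin{prop}\label{loc}
Let $f$ satisfy $(H)$ and let $u$ solve \eqref{P}. On a good line, every point of $\Omega$ with $\partial_1u\ne0$ is an end of a chord. If $m$ is its midpoint, then $u=u_m$ near both ends.
\end{prop}
\begin{proof}
Suppose that a chord on a good line has $m<0$ and $\nabla m\ne0$. Fix $\lambda\in(m,0)$ and $M>\sup_{\Omega_{\lambda/2}}u$. For small $\eps>0$ set
\[
v=\min(u,M),\qquad k_\eps=\min(u,\eps),\qquad v_\eps=v-k_\eps .
\]
With $E=E(x',t)$ denoting the level sets of $u$, put
\[
\varphi_\eps=v_\eps^\tau-v_\eps=\int_\eps^M(\one_{S_\tau E}-\one_E)\,dt .
\]
By Lemmas \ref{trunc}, \ref{flow}(d) and \ref{energy}, $\varphi_\eps$ is a bounded $H^1$ function with compact support in $\Omega$, and
\begin{equation}\label{drop}
2\int\nabla v_\eps\cdot\nabla\varphi_\eps\le\int|\nabla v_\eps^\tau|^2-\int|\nabla v_\eps|^2\le-c\tau\qquad(\tau<\tau_0),
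\end{equation}
with $c,\tau_0$ independent of $\eps$.

\emph{Step 1: the singular set.} By Lemma \ref{flow}(a), $\varphi_\eps\ge0$ in $\{x_1>\lambda\}$ and $\varphi_\eps=0$ in $\{u\ge M\}$. The nonnegative measure $-\Delta v-f(x,u)\one_{\{u<M\}}$ vanishes in $\Omega_{\lambda/2}$. Testing it with mollifications of $\varphi_\eps$, we obtain
\[
\int\nabla v\cdot\nabla\varphi_\eps\ge\int dx'\int_\eps^MJ_\tau\,dt,\qquad J_\tau(x',t)=\int(\one_{S_\tau E}-\one_E)f(x,u)\,dx_1 .
\]

\emph{Step 2: the boundary.} By Lemma \ref{flow}(c) and \eqref{tors}, $\varphi_\eps\le C\zeta$. By Lemma \ref{trunc}, $\nu_\eps=-\Delta k_\eps+C\one_{\{u<\eps\}}$ is a nonnegative measure in $\Omega$. Both constants are independent of $\eps$. Since $\varphi_\eps\ge0$ in $\{u<\eps\}$,
\[
\int\nabla k_\eps\cdot\nabla\varphi_\eps\le C\int\zeta\,d\nu_\eps=C\int_\Omega\mathcal G\nu_\eps\,dx .
\]
The Riesz decomposition gives $\mathcal G\nu_\eps\le k_\eps+C\mathcal G\one_{\{u<\eps\}}$. So the right-hand side tends to $0$ with $\eps$.

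\emph{Step 3: the nonlinearity.} We have $J_\tau=0$ unless the line meets $\Omega_\lambda$. In that case let $g(x_1,s)=f((\min\{-|x_1|,\lambda\},x'),s)$. By $(H)$, for $t<M$,
\begin{align*}
f(x,u)&\ge g(x_1,u)\ge g(x_1,t)-C&&\text{a.e.\ on }S_\tau E\setminus E,\\
f(x,u)&=g(x_1,u)\le g(x_1,t)+C&&\text{on }E\setminus S_\tau E .
\end{align*}
Lemma \ref{flow}(a),(d) yields $J_\tau\ge-C\tau N(E)$. Moreover
\[
\iint N(E)\,dt\,dx'\le\int_{\Omega_\lambda}|\partial_1u|<\infty
\]
by the area formula and Lemma \ref{bdry}. We may thus let $\eps\to0$ in \eqref{drop}, and we get
\begin{equation}\label{contra}
\int dx'\int_0^M\frac{J_\tau}\tau\,dt\le-\frac c2 .
\end{equation}
On a good line and for a.e.\ $t$, the set $E$ is a finite union of chords $[a_i,b_i]$, with midpoints $m_i$, whose ends are Lebesgue points of $x_1\mapsto f(x,u(x))$. Then, as $\tau\to0$,
\[
\frac{J_\tau}\tau\to\sum_i(\lambda-m_i)^+\big[f((b_i,x'),t)-f((a_i,x'),t)\big]\ge0,
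\]
because $m_i<0$ implies $|b_i|<|a_i|$. By Fatou's lemma this contradicts \eqref{contra}.

\emph{Step 4: conclusion.} Applying the same argument to $u\circ R_0$, we see that $\nabla(m^2)=0$ at every chord on a good line. So $m$ is constant along each local family, that is, $u=u_m$ near the ends.

Now let $\partial_1u(a,x')>0$ on a good line, and let $t=u(a,x')$. At regular levels $t_k\downarrow t$ there are nested chords $[a_k,b_k]$ with $a_k\downarrow a$ and $b_k\uparrow b$. Since $\partial_1u(b_k,x')=-\partial_1u(a_k,x')$, the limit $[a,b]$ is a chord. Points with $\partial_1u<0$ are treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The letter $G$ denotes a component of $\{x\in\Omega\setminus\Gamma:\nabla u\ne0\}$. All chords of $u$ are taken on good lines.

\emph{Step 1: reflection of components.} Let a chord with midpoint $m$ have an end in $G$. The interior of $\{u=u_m\}$ meets the connected set $G\setminus R_m\Gamma$. At any of its limit points $x$ in this set we have $u(x_m)=u(x)>0$, so $x_m\in\Omega\setminus\Gamma$ and Lemma \ref{hodo}(a) applies. Hence $u=u_m$ in $G\setminus R_m\Gamma$. The same holds for the component $G'$ containing the other end. Therefore $G'=R_mG$ outside $\Gamma\cup R_m\Gamma$.

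\emph{Step 2: a primitive for each component.} By Lemma \ref{trunc}, we can choose $\Theta\in C^\infty(0,\infty)$ with $\Theta(0^+)=0$ and $\Theta'>0$ so small that $w=\Theta(u)\in H^1(\R^n)$. In $\Omega\setminus\Gamma$ the field $\nabla w$ is continuous, belongs to $W^{1,p}_{loc}$ and vanishes on $\partial G$. So $\one_G\nabla w$ has the symmetric derivative $\one_GD^2w$, and it is curl free there.

It is in fact curl free in $\R^n$. To cross $\Gamma$, use cutoff functions of small energy. To cross $\partial\Omega$, approximate it in $L^2$ by the curl free fields $\chi(u)\one_G\nabla w$, where $\chi$ vanishes near $0$. Thus
\[
\one_G\nabla w=\nabla w_G
\]
for a unique $w_G\in H^1(\R^n)$ with compact support. This function is $C^1$ in $\Omega\setminus\Gamma$, and integration along lines shows that it vanishes a.e.\ outside $\Omega$. In $G$ we have $w=w_G+c_G$ for a constant $c_G$. On almost every line meeting $G$, $c_G$ is the value of $w$ at the left extremity of the section of $G$. So $c_G\ge0$. In the situation of Step 1,
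\begin{equation}\label{refl}
w_{G'}=w_G\circ R_m,\qquad c_{G'}=c_G .
\end{equation}

\emph{Step 3: $w_G\ge0$.} For almost every line and almost every $t$, the following hold. The equation $w=t$ has finitely many solutions on the line, all with $\partial_1w\ne0$. For every $G$, all solutions of $w_G+c_G=t$ lie in $G$, because $\partial_1w_G=0$ a.e.\ outside $G$.

Suppose that some $w_G$ is negative somewhere. Then we can choose such a line and such a $t$ so that $w=t$ at a point of a component with $c_G>t$. Take the leftmost point with this property, among all components, and call $G$ its component. It is the first point where $w_G+c_G$, starting from $c_G$, reaches $t$. So $\partial_1u<0$ there, and the point is the right end of a chord. By \eqref{refl}, the left end has the same property, a contradiction.

\emph{Step 4: off-center components are annuli.} Let $m\ne0$ in Step 1. We first show that $c_G>0$. If $c_G=0$, each zero of $w_G$ in $\Omega\setminus\Gamma$ has a neighborhood where $w_G<w$. This neighborhood misses $G$, so $w_G=0$ near that zero. By connectedness $w_G>0$ in $\Omega\setminus\Gamma$, and likewise $w_{G'}>0$. Then \eqref{refl} gives $R_m\Omega=\Omega$ up to a null set, which forces $m=0$.

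Hence $u\ge t_G:=\Theta^{-1}(c_G)>0$ in $G$, and $\overline G\subset\Omega$. Also, $u$ is bounded in $G$, since $u=u_m$ there and $\Gamma\cap R_m\Gamma=\emptyset$. The values of $c_G+w_G$ lie in the closure of $w(G)$, so we may define
\[
b=\Theta^{-1}(c_G+w_G)-t_G\ge0 .
\]
It has compact support, and $\nabla b=\one_G\nabla u$, $\nabla(b\circ R_m)=\one_{G'}\nabla u$. Therefore $b$ is $W^{2,p}_{loc}$ both outside $\Gamma$ and outside $R_m\Gamma$. That is, $b\in W^{2,p}(\R^n)$. The set $A=\{\nabla b\ne0\}$ is connected, since $A\setminus\Gamma=G$, and
\[
-\Delta b=f(t_G+b)\one_A\qquad\text{in }\R^n .
\]

Take any direction as first axis, and take $\lambda$ beyond the support of $b$. We compute $\int\nabla b\cdot\nabla(b^\tau-b)$ level by level, as in Proposition \ref{loc}. Now $|J_\tau|\le C\tau N(E)$, and $J_\tau/\tau\to0$ a.e., because $f(t_G+b)\one_A$ takes the same value at both ends of a chord. So the integral is $o(\tau)$, and Lemma \ref{energy} shows that $\nabla m=0$ at every chord of $b$.

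Thus $b=b\circ\mathcal R$ on an open subset of $A$, for some reflection $\mathcal R$ in the chosen direction. By Lemma \ref{hodo}(a) the equality holds in all of $A$. Hence $\mathcal RA=A$ and $b=b\circ\mathcal R$ in $\R^n$. Every such hyperplane contains the barycenter $z$ of $b$, so $b$ is radial about $z$. The connected set $A$ is then an annulus, and $b$ decreases across it.

\emph{Step 5: conclusion.} Let $G,A,z$ be as in Step 4, and consider any chord of $u$ with an end in $G$ and midpoint $m'$. By Step 1, the congruent annuli $A$ and $R_{m'}A$ are equal or disjoint. If they were disjoint, their outer balls would be disjoint too. The chord, whose level exceeds $t_G$, would then cross the outer sphere of $A$, where $u=t_G$. This is impossible, so $m'=z_1$. In particular $z_1=m\ne0$.

Let $A_j,b_j,t_j$ list the objects obtained in Step 4. The outer spheres lie in $\Omega$, and by Steiner symmetry so do the balls. The $A_j$ are disjoint, their widths tend to zero if there are infinitely many, and $\nabla u=0$ on $\partial A_j\setminus\Gamma$. Hence $\sum\nabla b_j$ converges locally uniformly in $\Omega\setminus\Gamma$. By Lemma \ref{bdry}, $\sum b_j$ converges a.e.\ in each $\Omega_\lambda$, $\lambda<0$. So the series converges in $C^1_{loc}(\Omega\setminus\Gamma)$.

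Set $u_0=u-\sum b_j$. On a good line, $\partial_1u_0$ equals $\partial_1u$ at the ends of the chords with midpoint $0$, and it vanishes elsewhere. So it is odd, and nonnegative for $x_1<0$. Since good lines are dense, (i) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Fix $j$ and write $t,b,z$ for $t_j,b_j,z_j$.

\emph{Step 1: $I_+(t)<\infty$.} The radial equation gives $(r^{2n-2}b'^2/2)'=r^{2n-2}f(t+b)|b'|$. Integrating from $r$ to $r_j'$, we get $b'(r)^2\le C\int_t^{t+b(r)}f^-$ for $r$ near $r_j'$. Since $b'<0$ in $A_j$, separation of variables gives the claim.

\emph{Step 2: $I_-(t)<\infty$.} We may assume $z_1<0$. Let $O$ be a closed ball of $\R^{n-1}$, with center $\xi$, whose lines are good and meet $A_j$. For $x'\in O$, let $\beta(x')<0$ be the left intersection of the line with the outer sphere. There $u=t$ and $\nabla u=0$. Define
\[
\underline u(x)=\min_{x_1\le y\le\beta(x')}u(y,x')\quad\text{if }x_1\le\beta(x'),\qquad\underline u(x)=t\quad\text{otherwise}.
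\]
Let $\gamma(x')=k|x'-\xi|^2$ and $c_*=\min\{x_1+\gamma:\underline u=t\}<0$. We take $k$ so large that $\underline u=0$ when $x'\in\partial O$ and $x_1+\gamma\le0$. Choose $\delta\in(0,t/2)$ with $\underline u\le t-\delta$ on $\{x_1+\gamma\le c_*-1\}$, and choose $K>\Delta\gamma$.

Suppose that $I_-(t)=\infty$, and put
\[
p(s)=\Big(\eps+2\int_s^tf^+\Big)^{1/2}+K(t-s).
\]
For nondecreasing $g\ge0$, dyadic summation shows that $\int_0d\sigma/g(\sigma)$ and $\int_0d\sigma/(g(\sigma)+K\sigma)$ diverge together. Hence $\int_{t-\delta}^tds/p>1$ for small $\eps>0$. The solution of $\psi'=p(\psi)$, $\psi(0)=t$, then maps $[-1,0]$ into $(t-\delta,t]$, and $\psi''\le-f^+(\psi)-K\psi'$. So
\[
\Psi_c=\psi(x_1+\gamma-c)\quad\text{satisfies}\quad-\Delta\Psi_c>f(\Psi_c)
\]
a.e.\ in $\Sigma_c=\{x'\in O,\ c-1\le x_1+\gamma\le c\}$. Increasing $c$ from $-\infty$, we find a first $c\le c_*$ for which $\Psi_c$ touches $\underline u$ from above in $\Sigma_c$. At a contact point $x$ we have $x'\notin\partial O$ and $x_1+\gamma>c-1$. Let $s=\underline u(x)$.

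Since $\partial_1\Psi_c>0$, we have $\underline u(x-he_1)\le s-c'h$ for some $c'>0$ and all small $h>0$. This forces $x_1\le\beta$, $u(x)=s$ and $\partial_1u(x)>0$. By Proposition \ref{loc}, $x$ is the left end of a chord. As $u\ge s$ on $[x_1,\beta]$ and $\partial_1u(\beta,x')=0$, the point $\beta$ is interior to this chord. Hence $s<t$, $x$ is interior to $\Sigma_c$, and $\underline u=u$ near $x$. This contradicts Lemma \ref{hodo}(b).

\emph{Step 3: conclusion.} Under the divergence condition $J=\emptyset$, so $u=u_0$. Suppose that $\partial_1u=0$ at a noncritical point of $\Omega_0$. By Lemma \ref{hodo}(c) and continuation, $\nabla u$ and $u$ stay constant along the line, to the left, up to $\partial\Omega$. This contradicts the boundary condition.
\end{proof}

\section{Proof of Theorem \ref{main2}}
Write $q=\partial_1u$.

\emph{Step 1: proof of (i).} Let $I\times D\subset\{q>0\}$, where $I$ is an open interval and $D$ an open ball. By Proposition \ref{loc}, on good lines the chords starting in $I\times D$ have a locally constant midpoint $m(x')$. Let $m$ be a limit value of this function at any $x'\in D$. For $y\in I\times\{x'\}$ with $y_m\notin\Gamma$, continuity gives
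\[
y_1<m,\qquad u(y_m)=u(y),\qquad q(y_m)=-q(y),\qquad u\ge u(y)\text{ on }[y,y_m]\setminus\Gamma .
\]
These conditions determine $m$, because $u<u(y)$ just to the right of $y_m$. So $m(x')$ extends continuously to $D$. It is $C^1$ by the implicit function theorem, and its gradient vanishes on a dense set. Hence it is constant, and (i) follows.

For $x\in U$ write $\hat x=x_m$. Up to null sets, $x\mapsto\hat x$ is a measure preserving bijection from $\{q>0\}$ onto $\{q<0\}$. It preserves $u$, $|q|$ and $|\nabla q|$.

\emph{Step 2: the flux of $q$ through $\partial U$ vanishes.} Under the assumption of (ii), difference quotients give
\begin{equation}\label{lin}
-\Delta q\ge-C|q|\qquad\text{locally in }\Omega_0 .
\end{equation}
Let $\psi=(u-\eps)^+(\lambda-x_1)^+$ with $\lambda<0<\eps$. We test \eqref{lin} with $\psi(1-|q|/\delta)^+$ and let $\delta\to0$. Since $\nabla q=0$ a.e.\ on $\{q=0\}$,
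\[
\frac1\delta\int_{\{0<q<\delta\}}\big(\psi(x)-\psi(\hat x)\big)|\nabla q|^2
=\frac1\delta\int_{\{|q|<\delta\}}\psi\,\mathrm{sign}(q)\,|\nabla q|^2\le o(1).
\]
The first integrand is nonnegative. Let $U$ be a component with $m\le0$, and let $K\subset\Omega_m$ be compact. For $\lambda,\eps$ close to $0$, $\psi(x)-\psi(\hat x)$ has a positive lower bound on $K\cap U$. Therefore
\begin{equation}\label{flux}
\frac1\delta\int_{K\cap U\cap\{q<\delta\}}|\nabla q|^2\to0 .
\end{equation}

\emph{Step 3: conclusion.} The function $q_U=q\one_U$ is continuous and $H^1_{loc}$ in $\Omega_m$. Test \eqref{lin} with $\xi\min(q_U/\delta,1)$, where $0\le\xi\in C_c^\infty(\Omega_m)$. By \eqref{flux} we get $-\Delta q_U+Cq_U\ge0$ locally in $\Omega_m$. By the strong maximum principle, $U$ is a component of $\Omega_m$.

If $m<0$, let $x\in U$ tend to $\partial\Omega$ along a good line. Then $u(x)\to0$, while $x_m$ tends to a point of $\Omega\setminus\Gamma$. This contradicts (i). Considering $u\circ R_0$ excludes $m>0$. So $m=0$, and $U$ is the connected set $\Omega_0$. This proves (ii). \qed

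\section{Proof of Theorem \ref{main3}}
We build ordered nonsymmetric sub- and supersolutions for an equation with an extra absorption term $\mu u$. We then produce this term by removing thin cylinders parallel to the $x_1$-axis, following the idea of Cioranescu and Murat \cite{CM}.

Apart from $\zeta$, the notation of this section is independent of the previous ones. Write $d=x_2$ and $y=(x_1,x_3,\dots,x_n)\in Y=(-1,1)^{n-1}$. Since $\alpha>3$, we can fix
\[
\kappa=\frac2{1+\alpha}<\gamma<\frac12,\qquad\eta=\frac{\gamma-\kappa}2,\qquad\gamma<\beta<\min\Big\{\frac12,\gamma+\eta\Big\}.
\]
A function $g$ on $(0,\infty)$ has \emph{degree} $a$ if $g(2d)=2^ag(d)$.

\emph{Step 1: the nonlinearity.} Let $h>0$ be a nondecreasing $C^1$ function of degree $\kappa$, equal to a constant $h_k$ on $I_k=[2^{-k},\frac32 2^{-k}]$, and made of two parabolic arcs between consecutive $I_k$. After multiplying $h$ by a small constant, the function $\mu=(h^{-\alpha}+h'')/h$ is positive. It has degree $-2$. Set
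\[
V=\mu+\alpha h^{-\alpha-1},\qquad W=\sum_k4^k\one_{I_k},\qquad L=-\Delta+V-\Lambda W .
\]
For $v=d^\gamma p(\log d)$, the equation $Lv=0$ reads
\[
-p''+(1-2\gamma)p'+\big(\gamma(1-\gamma)+d^2V\big)p=\Lambda d^2Wp .
\]
Its coefficients are $(\log2)$-periodic. The Krein--Rutman theorem gives $\Lambda>0$ for which there is a positive periodic solution. We fix this $\Lambda$ and the corresponding $v$, which has degree $\gamma$. Since $\gamma<\beta<1-\gamma$, the function
\[
z(d)=v(d)\int_0^dv(r)^{-2}\int_r^\infty v(s)s^{\beta-2}\,ds\,dr
\]
is finite and positive, has degree $\beta$, and satisfies $Lz=d^{\beta-2}$.

With $\delta_k=3\max_{I_k}v$, define
\[
f(s)=s^{-\alpha}+\sum_{k\ge k_0}\Lambda4^k\big(\delta_k-|s-h_k-\delta_k|\big)^+ .
\]
Since $\gamma>\kappa$, the terms of the sum have disjoint supports if $k_0$ is large, and $s^\alpha f(s)\to1$ as $s\to0$. Put
\[
\ell(d,s)=h^{-\alpha}-\alpha h^{-\alpha-1}(s-h)+\Lambda W(s-h)^+ .
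\]
This function is $Cd^{-2}$-Lipschitz in $s$. For small $d$, convexity and Taylor's formula give
\begin{align}
f(s)&\ge\ell(d,s)&&\text{if }0<s\le h+3v,\label{low}\\
f(s)&\le\ell(d,s)+Cd^{\gamma+2\eta-2}+e(d)&&\text{if }h\le s\le h+3v.\label{up}
\end{align}
The term $e$ bounds the sum in the definition of $f$ when $d\notin\bigcup I_k$. As $h$ leaves each $I_k$ quadratically, we can take $e=Cd^{\gamma-2}$ where $0<\operatorname{dist}(d,\bigcup I_k)\le Cd^{1+\eta}$, and $e=0$ elsewhere. Then
\[
\chi(d)=\int_0^1\min(d,r)e(r)\,dr\quad\text{satisfies}\quad-\chi''=e,\quad0\le\chi\le Cd^{\gamma+\eta}\quad\text{in }(0,1).
\]

\emph{Step 2: barriers with absorption.} Take smooth $\theta,\theta_0:\overline Y\to[0,1]$ with disjoint supports and $\theta_0=1$ on $\partial Y$. We require that $\theta(y_0)=1$ and $\theta(y_0^*)=0$ for two points $y_0,y_0^*\in Y$ that are symmetric in $x_1$. For $A\ge1$ set
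\[
\overline U=h+\theta v+z+\chi,\qquad\underline U=h+\theta v-\theta_0h-Az .
\]
The operator $\mathcal N(U)=-\Delta U+\mu U-\ell(d,U)$ satisfies $\mathcal N(h+w)=(-\Delta+V)w-\Lambda Ww^+$. Moreover $(-\Delta+V)h=(1+\alpha)h^{-\alpha}>0$, and $(\underline U-h)^+\ge\theta v-Az$. Hence
\begin{equation}\label{N}
\mathcal N(\overline U)\ge d^{\beta-2}+e-Cd^{\gamma+\eta-2},\qquad\mathcal N(\underline U)\le-d^{\beta-2}+Cd^{\kappa},
\end{equation}
with $C$ independent of $A$. We work in $0<d<d_0$, where $d_0$ is a small power of $2$. In particular $d\le\overline U\le h+3v-d$ there. Once $d_0$ is fixed, we choose $A$ so that $\underline U\le0$ for $d=d_0$.

\emph{Step 3: the domain.} In the $(d,x_3)$-plane, divide $P=(0,d_0)\times(-1,1)$ into the strips $P_k=P\cap\{2^{-k}<d<2^{1-k}\}$. In each strip take finitely many disjoint closed discs. On a disc with center $a$ and radius $\rho$, with $r$ the distance from $a$, let
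\[
\xi=\min\Big\{1,\ \mu(a)\Big(\frac{\rho^2}2\log\frac\rho r-\frac{\rho^2-r^2}4\Big)\Big\},\qquad\tilde\mu=\mu(a).
\]
Let $\xi=\tilde\mu=0$ outside the discs. The set $F=\{\xi=1\}$ is a union of smaller closed discs. In $P\setminus F$ the function $\xi$ is locally $C^{1,1}$ and $\Delta\xi=\tilde\mu$. Define
\[
\Omega=\{x:\ y\in Y,\ (d,x_3)\in P\setminus F\}.
\]
This is a bounded Steiner symmetric domain, with an exterior cone at each boundary point.

Let $\omega=\xi+|\nabla\xi|+|\tilde\mu-\mu|$. On a disc in $P_k$ we have $\int(\xi+|\nabla\xi|)^{3/2}\le C(k)\rho^{7/2}$, and $\mu$ is piecewise continuous. So $\|\omega\|_{L^{3/2}(P_k)}$ is as small as we wish if the discs are small and nearly fill $P_k$. Given any constants $C_k$, we can therefore choose the discs so that the Green potential $g$ of $\sum C_k\omega\one_{P_k}$ in the half-plane $\{d>0\}$ satisfies $0\le g\le d$. Set
\[
\overline u=(\overline U-d)(1-\xi)+d+g,\qquad\underline u=\underline U(1-\xi)-g .
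\]
For $U=\overline U-d$ and for $U=\underline U$ we have, in the part of $\Omega$ over $P_k$,
\[
-\Delta\big(U(1-\xi)\big)=-\Delta U+\mu U+O_k(\omega).
\]
Here and below the constants in $O_k$ do not depend on the discs. Since $d\le\overline u\le\overline U+g\le h+3v$, we also have $f(\overline u)\le f(\overline U+g)+O_k(\omega)$. Where $\underline u>0$, \eqref{low} gives $f(\underline u)\ge\ell(d,\underline U)-Cd^{-1}-O_k(\omega)$. We choose $C_k$ to absorb all the terms $O_k(\omega)$. Then \eqref{up} and \eqref{N} yield
\begin{align*}
-\Delta\overline u-f(\overline u)&\ge d^{\beta-2}-Cd^{\gamma+\eta-2}-Cd^{-1}\ge0&&\text{in }\Omega,\\
-\Delta\underline u-f(\underline u)&\le-d^{\beta-2}+Cd^{-1}\le0&&\text{in }\Omega\cap\{\underline u>0\},
\end{align*}
provided $d_0$ was chosen small. This choice is legitimate, because $C$ does not depend on $d_0$, on $A$ or on the discs.

\emph{Step 4: conclusion.} The function $\zeta$ is continuous in $\overline\Omega$, vanishes on $\partial\Omega$, and satisfies $\zeta\le d$ and $-\Delta\zeta=1\le f(\zeta)$. So $u_*=\max(\underline u,\zeta)$ is a positive subsolution. It vanishes continuously on $\partial\Omega$, and $u_*\le\overline u$.

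Exhaust $\Omega$ by smooth domains. In each of them there is a solution $u_j$ with boundary values $u_*$ and $u_*\le u_j\le\overline u$. Given $\eps>0$, the maximum principle in $\{u_j>\eps\}$ gives $u_j\le\eps+C_\eps\zeta$ for large $j$. By interior estimates, a subsequence converges to a solution $u\in C^2(\Omega)\cap C(\overline\Omega)$ of \eqref{P} with $u_*\le u\le\overline u$.

For $d=2^{-k}$ we have $\xi=0$. Since $z$, $\chi$ and $d$ are $o(v)$ as $d\to0$, for large $k$ we get
\[
u(y_0,d)\ge h+v-Az-d>h+z+\chi+d\ge u(y_0^*,d).
\]
Thus $u$ is not even in $x_1$. \qed

\end{document}
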